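\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large \bf Admissible Sources and Exact Steady States of the\\
Korteweg-de Vries Soliton Gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\centerline{\bf Abstract}

\bigskip

A source at $x=0$ can fill the region $x>0$ with a steady stream of Korteweg-de Vries solitons. Working
directly from the field equation, at arbitrary density, we find all the emission spectra that a source of
bounded amplitude can produce. They are characterized by one integral inequality, and each of them is
produced by an explicit Poisson source. The spectrum determines the steady distribution of solitons exactly.
Every stream has a gap at low momentum, so a Boltzmann distribution cannot be maintained at any positive
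density, and the emission rate has a sharp upper limit.

\section{Introduction}

Solitons keep their identities through collisions, so a wave field that contains many of them may be
regarded as a gas. The standard setting for this idea is the Korteweg-de Vries (KdV) equation
\begin{equation}
\label{eq-kdv}
u_{t}+6uu_{x}+u_{xxx}=0.
\end{equation}
Its solitons $u=2\eta^{2}\sech^{2}[\eta(x-x_{0}-4\eta^{2}t)]$ have speed $c=4\eta^{2}$, momentum
$P=8\eta^{3}/3$, and energy $E=32\eta^{5}/5$. A collision with a soliton of parameter $\mu$ displaces the
soliton $\eta$ by $\pm G(\eta,\mu)/\eta$, where
\begin{equation}
G(\eta,\mu)=\log\left|\frac{\eta+\mu}{\eta-\mu}\right|.
\end{equation}
The faster soliton is pushed forward and the slower one backward. For a measure $\nu$, we write
$G\nu(\eta)=\int G(\eta,\mu)\,d\nu(\mu)$.

The kinetic theory of a dilute soliton gas is due to Zakharov~\cite{ref-zakharov}.
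Altschul~\cite{ref-altschul} asked how a source at $x=0$ must emit solitons in order to hold a Boltzmann
distribution $n$ in the region to its right. By adding up collision shifts, he obtained the emission spectrum
$s$ to second order in the density, and he noted that the calculation could be repeated for any $n$. He left
open the extension to finite density, the determination of $n$ from $s$, and the inclusion of waves other
than solitons.

For a homogeneous gas of finite density on the whole line, El~\cite{ref-el,ref-elkam} obtained an equation of
state from a formal limit of finite-gap solutions. In terms of the density $n$ and the flux $s$, it reads
\begin{equation}
\label{eq-state}
(\eta-Gn)\,s=(4\eta^{3}-Gs)\,n.
\end{equation}
This relation underlies the generalized hydrodynamics of the gas~\cite{ref-bde}, and Kuijlaars and
Tovbis~\cite{ref-kt} have analyzed the associated integral equations by potential theory. Rigorous results
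for the field itself include the asymptotics of certain deterministic gases~\cite{ref-girotti} and Doyon's
construction of soliton positions in multisoliton solutions~\cite{ref-doyon}, where the kinetic equation is
then derived heuristically. Aggarwal~\cite{ref-aggarwal} has proved the analogous velocity law for the
thermal Toda lattice. It is also known that small solitons in a gas may drift
backward~\cite{ref-pelinovsky,ref-congy}. On the half-line, there is a modulation theory for constant
boundary values~\cite{ref-marchant}, and there are analyses of weak or linear periodic
forcing~\cite{ref-bona,ref-mao}. To our knowledge, the streams that a general source can produce have not
been determined.

Our aim is to solve the source problem for (\ref{eq-kdv}) itself, with no kinetic hypothesis and no
expansion in the density. By a {\em source} we mean any smooth real solution on $x,t\geq0$ that satisfies
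\begin{equation}
|u|,\ |u_{x}|,\ |u_{xx}|\leq A
\end{equation}
for some constant $A$ and that decays rapidly with its derivatives as $x\rightarrow\infty$, uniformly on
bounded time intervals. No boundary condition is prescribed. The driving may be a wave maker, a reservoir, or
any modification of the dynamics in $x<0$, and the field need not consist of solitons.

Solitons are counted spectrally. Let $-\eta_{j}^{2}$ be the negative eigenvalues of
$-\partial_{y}^{2}-u(y,t)1_{y>x}$ on the line. Then ${\cal N}_{x,t}=\sum_{j}\delta_{\eta_{j}}$ counts the
solitons to the right of $x$ at time $t$. The source {\em emits the spectrum} $s$ if
\begin{equation}
\label{eq-emit}
{\cal N}_{0,t}/t\rightarrow s\qquad(t\rightarrow\infty).
\end{equation}
Here and below, measures live on $(0,\infty)$, and convergence is tested against continuous functions that
vanish at $\eta=0$. The total mass $S$ of $s$ is the emission rate. We shall prove four statements.

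\begin{enumerate}
\item[(I)] A finite positive measure $s$ of bounded support is emitted by some source if and only if
\begin{equation}
\label{eq-adm}
\gamma(\eta)\equiv4\eta^{3}-Gs(\eta)\geq0\quad\mbox{for all }\eta\in\supp s.
\end{equation}
Every such $s$ is emitted almost surely by an explicit Poisson source.

\item[(II)] For every source that emits $s$ and every $\xi>0$, the mean density
$({\cal N}_{0,t}-{\cal N}_{\xi t,t})/\xi t$ converges to a measure $n_{\xi}$ that depends only on $s$ and
$\xi$. As $\xi\rightarrow0$, $n_{\xi}$ tends to a {\em steady state} $n$, which is supported in $\supp s$
and obeys (\ref{eq-state}).

\item[(III)] If $s\neq0$ is emitted, with $a=\inf\supp s$ and $\supp s\subset(0,b]$, then
\begin{equation}
\label{eq-bounds}
2a^{2}\geq\int\frac{ds(\eta)}{\eta}>0,\qquad
S\leq b^{3}\max_{0<m<1}\frac{1+m}{K(m)}\approx0.82\,b^{3},
\end{equation}
where $K(m)$ is the complete elliptic integral of the first kind. The bound on $S$ is attained.

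\item[(IV)] A Boltzmann distribution of density $N>0$, with any high-momentum cutoff, is never a steady
state. For small $N$ it becomes one when the slow solitons are removed, and the threshold for the lowest
remaining speed is $c=8N\langle\eta\rangle+{\cal O}(N^{2})$.
\end{enumerate}

The formula (\ref{eq-state}) is El's. The positivity of the coefficient in his dispersion relations also
suggests the inequality (\ref{eq-adm}). The contributions here are the proof that both hold for an arbitrary
source, the converse in (I), and the consequences (III) and (IV). Our method uses the subharmonicity of
Lyapunov exponents, familiar from the work of Craig and Simon~\cite{ref-craig}. The converse uses the idea of
Lax and Levermore~\cite{ref-lax} of selecting the dominant terms of a multisoliton determinant. We do not
treat sources of unbounded amplitude, nor the Benjamin-Ono gas that is also studied in
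Ref.~\cite{ref-altschul}.

Section~\ref{sec-growth} relates the soliton numbers to the growth of a Jost solution.
Section~\ref{sec-sources} uses this relation to classify the sources, and section~\ref{sec-steady} finds the
steady state. The fastest source and the thermal source are the subjects of section~\ref{sec-thermal}.
Section~\ref{sec-concl} contains our conclusions.

\section{Soliton Numbers and Growth Exponents}

\label{sec-growth}

We use $C$ for constants that are independent of $x$, $t$, and the scale $R$ introduced below. They may
depend, locally uniformly, on the spectral parameter $k$. Subharmonicity is meant in the sense of
distributions.

The number of solitons grows at most linearly. With $y=x-(4A+1)t$, equation (\ref{eq-kdv}) gives
\begin{eqnarray}
\frac{d}{dt}\int_{y>0}y^{4}u^{2}\,dx & = &
\int_{y>0}\left\{[24y-4(4A+1)y^{3}]u^{2}+16y^{3}u^{3}-12y^{3}u_{x}^{2}\right\}dx \nonumber\\
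& \leq & \int_{y>0}(24y-4y^{3})u^{2}\,dx\ \leq\ C.
\end{eqnarray}
By the Cauchy-Schwarz inequality, $\int_{y>1}y|u|\,dx\leq C(1+t)^{1/2}$. Applying Sturm comparison on $y<1$
and Bargmann's eigenvalue bound on $y>1$, we find
\begin{equation}
\label{eq-apriori}
\int_{0}^{\infty}|u(x',t)|\,dx'+\int d{\cal N}_{x,t}\leq C(1+t).
\end{equation}
All the $\eta_{j}$ are at most $\sqrt{A}$.

The KdV equation is the compatibility condition for the Lax pair
\begin{equation}
\label{eq-lax}
\psi_{xx}=-(u+k^{2})\psi,\qquad\psi_{t}=u_{x}\psi+(4k^{2}-2u)\psi_{x}.
\end{equation}
Let $\psi$ be the Jost solution, $\psi\sim e^{ikx+4ik^{3}t}$ as $x\rightarrow\infty$, and let
$M=\psi_{x}/\psi$. For $k$ in the open first quadrant,
\begin{equation}
\label{eq-weyl}
|\psi|^{2}\im M=\im k^{2}\int_{x}^{\infty}|\psi|^{2}\,dx'.
\end{equation}
Since $u$ is bounded, the integral is at least $C^{-1}(|\psi|^{2}+|\psi_{x}|^{2})$. Hence $\psi\neq0$ and
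$C^{-1}\leq\im M\leq|M|\leq C$. By (\ref{eq-lax}), $\log|\psi|$ is then uniformly Lipschitz in $(x,t)$, and
it is harmonic in $k$. So every sequence $R\rightarrow\infty$ has a subsequence along which
\begin{equation}
R^{-1}\log|\psi(R\xi,R\tau,k)|\rightarrow\Lambda_{z}(k),\qquad z=(\xi,\tau),
\end{equation}
locally uniformly in $z$ and $k$. We fix such a subsequence. The initial data decay, so
$\Lambda_{(\xi,0)}=-\xi\im k$. Moreover, $\Lambda$ is nonincreasing in $\xi$, because (\ref{eq-weyl}) makes
$|\psi|^{2}$ comparable to a decreasing function of $x$.

The reciprocal transmission coefficient of the potential $u1_{y>x}$ is
\begin{equation}
D(k)=e^{-ikx-4ik^{3}t}\,\psi\,\frac{M+ik}{2ik}.
\end{equation}
Define the Green potential of a measure $\nu$ in the upper half-plane by
\begin{equation}
U^{\nu}(k)=\int\log\left|\frac{k+i\mu}{k-i\mu}\right|d\nu(\mu),\qquad U^{\nu}(i\eta)=G\nu(\eta).
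\end{equation}
We need two standard facts of scattering theory~\cite{ref-deift}. First,
$\log|D|\leq|k|^{-1}\int|u|\,dx$. Second, $\log|D|+U^{{\cal N}_{x,t}}$ is a nonnegative harmonic function in
$\im k>0$, even in ${\rm Re}\,k$. (It is the Poisson integral of $\log|D|\geq0$ on the real axis.) Together
with (\ref{eq-apriori}), they give
\begin{equation}
\label{eq-rep}
\Lambda_{z}(k)=-\xi\im k-4\tau\im k^{3}-U^{\rho_{z}}(k)+r_{z}(k).
\end{equation}
Here $\rho_{z}$ is a limit of ${\cal N}_{R\xi,R\tau}/R$. The radiation term $r_{z}\geq0$ is harmonic, even
in ${\rm Re}\,k$, and at most $C/|k|$ for large $|k|$.

We use (\ref{eq-rep}) to define $\Lambda_{z}$ on the whole upper half-plane. Its Laplacian is $2\pi\rho_{z}$,
carried by the imaginary axis. Thus $\Lambda_{z}$ determines $\rho_{z}$, and no further subsequence is
needed. The convergence of $R^{-1}\log|\psi|$ to $\Lambda_{z}$ also holds at $k=i\kappa$ when
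$\kappa^{2}>2A$, since then $\sqrt{\kappa^{2}-A}\leq-M\leq\sqrt{\kappa^{2}+A}$.

Now let $\Phi(k^{2})$ be the transfer matrix of (\ref{eq-lax}) from $Rz'$ to $Rz$. It is independent of the
path, entire in $k^{2}$, and real for real $k^{2}$, and $\det\Phi=1$. So $R^{-1}\log\|\Phi\|$ is
subharmonic. It is also nonnegative and bounded on bounded sets of $k^{2}$, because the coefficients in
(\ref{eq-lax}) are bounded.

To evaluate it, join $z'$ to $z$ by a polygonal path in the quarter plane. A second solution of
(\ref{eq-lax}) is
\begin{equation}
\chi=\psi\int_{Rz'}\psi^{-2}\left[dx+(4k^{2}-2u)\,dt\right],\qquad\chi_{x}=M\chi+1/\psi.
\end{equation}
Writing $\Phi$ in terms of $\psi$ and $\chi$, and using $\|\Phi^{-1}\|=\|\Phi\|$, we find for $\im k^{2}>0$
\begin{equation}
\label{eq-transfer}
C^{-1}\left|\frac{\psi(Rz)}{\psi(Rz')}\right|^{\pm1}\leq\|\Phi\|\leq
CR\,|\psi(Rz)\psi(Rz')|\max_{\rm path}|\psi|^{-2}.
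\end{equation}

The lower bound, with $z'=(0,0)$, shows that $\Lambda_{z}$ is bounded on bounded subsets of the first
quadrant. Since $U^{\rho_{z}}$ is bounded for $0<\arg k\leq\pi/4$, $r_{z}$ is bounded in that sector. By
symmetry and Harnack's inequality on circular arcs, $r_{z}$ is bounded in the whole half-plane.

If the minimum of $\Lambda$ along the path occurs at an endpoint, the two bounds in (\ref{eq-transfer}) have
the same exponential rate, and $R^{-1}\log\|\Phi\|\rightarrow|\Lambda_{z}-\Lambda_{z'}|$. Dominated
convergence then gives the main conclusion of this section.

\medskip
\noindent{\bf Path rule.} {\em Let $\Omega$ be an open set in the $k^{2}$-plane that is symmetric under
conjugation. Suppose that, for every $k^{2}\in\Omega$ with $\im k^{2}>0$, the minimum of $\Lambda$ along a
given path from $z'$ to $z$ occurs at an endpoint. Then $|\Lambda_{z}-\Lambda_{z'}|$, continued evenly in
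$\im k^{2}$, is subharmonic in $\Omega$.}

\section{Admissible Soliton Sources}

\label{sec-sources}

Suppose that the source emits $s$, so that $\rho_{(0,\tau)}=\tau s$. Then
\begin{equation}
\Lambda_{(0,\tau)}=\tau g+r_{(0,\tau)},\qquad g(k)=-4\im k^{3}-U^{s}(k),
\end{equation}
and $g(i\eta)=\gamma(\eta)$. Nothing has been assumed about the radiation term, and our first task is to
show that it vanishes.

Near a real point $p>0$, the function $g$ is harmonic across the axis and odd in $\im k$. So
$g=-\sigma(k)\im k$, with $\sigma$ continuous and
\begin{equation}
\sigma(p)=12p^{2}+\int\frac{2\mu}{p^{2}+\mu^{2}}\,ds(\mu)>0.
\end{equation}
Take a small disk about $p$, and let $\xi$ be the supremum of $\tau\sigma$ on it. In the upper half of the
disk, $\Lambda\geq-\xi\im k$ everywhere on the path $(\xi,0)\rightarrow(0,0)\rightarrow(0,\tau)$, with
equality at the start. By the path rule, the even continuation across the real axis of
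\begin{equation}
r_{(0,\tau)}+(\xi-\tau\sigma)\im k
\end{equation}
is subharmonic in the disk. The Laplacian of the continued second term is $2(\xi-\tau\sigma)$ times length
measure on the axis. This coefficient tends to zero uniformly as the disks shrink. Covering with small disks,
and using the symmetry in ${\rm Re}\,k$, we see that the even continuation of $r_{(0,\tau)}$ is subharmonic
away from $k=0$. It is bounded, so the origin is removable. It is nonnegative and vanishes at infinity, so it
is zero.

For a general $z=(\xi,\tau)$, monotonicity in $\xi$ now gives $\Lambda_{z}\leq\tau g$. Therefore
$0\leq r_{z}\leq\xi\im k+U^{\rho_{z}}$. The bounded harmonic function $r_{z}$ thus vanishes on the real axis
away from $0$, and so $r_{z}=0$.

Next consider the path $(0,\tau')\rightarrow(0,\tau)\rightarrow(\xi,\tau)$. The function $\Lambda$ is linear
on the first leg and nonincreasing on the second. Its minimum is therefore at an endpoint for every $k$, and
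the path rule shows that
\begin{equation}
\label{eq-key}
|\Lambda_{z}-\tau'g|\mbox{ is subharmonic in }\im k>0,\mbox{ for all }z\mbox{ and all }\tau'\geq0.
\end{equation}
In particular, $|g|$ is subharmonic. The set where $g<0$ is open, since $U^{s}$ is lower semicontinuous. On
this set $2\pi s=\Delta g=-\Delta|g|\leq0$, so the set does not meet the support of $s$. This proves that
(\ref{eq-adm}) is necessary.

Condition (\ref{eq-adm}) excludes atoms. Since $G(\eta,\mu)\geq2\eta/\mu$ for $\mu>\eta$, it also gives
\begin{equation}
\label{eq-gap}
2\eta^{2}\geq\int_{\mu>\eta}\frac{ds(\mu)}{\mu}\qquad(\eta\in\supp s).
\end{equation}
Letting $\eta$ decrease to $a=\inf\supp s$ proves the first inequality in (\ref{eq-bounds}). So a nonzero
admissible $s$ is supported in an interval $[a,b]$ with $a>0$. It also has finite energy
$\|s\|^{2}=\int Gs\,ds$.

For the converse, let $s\neq0$ satisfy (\ref{eq-adm}). We shall need the smoothed kernels
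\begin{equation}
\label{eq-smooth}
G_{t}(\eta,\mu)=\frac{1}{2}\log\frac{(\eta+\mu)^{2}+\epsilon^{2}}{(\eta-\mu)^{2}+\epsilon^{2}}
=2\int_{0}^{\infty}\frac{dp}{p}\,e^{-\epsilon p}\sin p\eta\,\sin p\mu,\qquad\epsilon=\frac{1}{1+t}.
\end{equation}
They increase to $G$ as $t\rightarrow\infty$, both pointwise and as quadratic forms. The forms
$\|\nu\|_{t}^{2}=\int G_{t}\nu\,d\nu$ are strictly positive definite. On $[a,b]^{2}$ the kernel $G_{0}$ is
continuous and has a positive minimum. Thus, for positive measures on $[a,b]$, convergence in $\|\cdot\|_{0}$
implies weak convergence.

Let $t_{1}<t_{2}<\cdots$ be Poisson times of rate $S$, and give them independent marks $\eta_{i}$ with
distribution $s/S$. Set
\begin{equation}
d_{t}=Gs-G_{t}s,\qquad q(t,\eta)=\sqrt{t}+\sup_{0\leq t'\leq t}t'd_{t'}(\eta),\qquad
\ell_{i}=t_{i}\gamma(\eta_{i})+q(t_{i},\eta_{i}).
\end{equation}
On $\supp s$, we have $0\leq d_{t}\leq4b^{3}$, and $d_{t}$ decreases to zero. For any $t_{0}$,
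$q(t,\eta)\leq\sqrt{t}+4b^{3}t_{0}+td_{t_{0}}(\eta)$. The law of large numbers therefore gives, almost surely,
\begin{equation}
\label{eq-q}
\sum_{t_{i}\leq t}q(t,\eta_{i})=o(t^{2}).
\end{equation}

The source is the infinite-soliton solution $u=2\partial_{x}^{2}\log Z$, where
\begin{equation}
Z=\sum_{I}w_{I},\qquad
\log w_{I}=2\sum_{i\in I}(4\eta_{i}^{3}t-\eta_{i}x-\ell_{i})-\sum_{i,l\in I,\ i\neq l}G(\eta_{i},\eta_{l}),
\end{equation}
and $I$ runs over finite sets of indices. Because $\ell_{i}\geq\sqrt{t_{i}}$, the sum converges locally
uniformly for complex $x$ and $t$. So $u$ is a limit of multisoliton solutions (as in Ref.~\cite{ref-gkz}),
it solves (\ref{eq-kdv}), and it decays exponentially as $x\rightarrow\infty$. Multisoliton solutions with
all $\eta_{i}\leq b$ are analytic and bounded by $2b^{2}(1-b|\im x|)^{-2}$ for
$|\im x|<1/b$~\cite{ref-marchenko}. Hence $u$ and its $x$-derivatives are bounded, and $u$ is a source in our
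sense. With $\nu_{I}=t^{-1}\sum_{i\in I}\delta_{\eta_{i}}$, the multisoliton formula for the Jost solution is
\begin{equation}
\label{eq-jost}
\psi(0,t,i\kappa)=e^{4\kappa^{3}t}\sum_{I}\frac{w_{I}}{Z}\prod_{i\in I}\frac{\kappa-\eta_{i}}{\kappa+\eta_{i}}
=e^{4\kappa^{3}t}\sum_{I}\frac{w_{I}}{Z}\,e^{-tG\nu_{I}(\kappa)}\qquad(\kappa>b).
\end{equation}

It remains to locate the dominant sets $I$ at $x=0$. Put
\begin{equation}
B=2\sum_{t_{i}\leq t}(t-t_{i})\gamma(\eta_{i})+t^{2}\|s\|^{2}.
\end{equation}
For $I=\{i:t_{i}\leq t\}$, write $4\eta^{3}=\gamma+Gs$. The strong law for pair averages of an integrable
kernel~\cite{ref-hoeffding} and (\ref{eq-q}) give $\log w_{I}=B+o(t^{2})$. Hence $\log Z\geq B-o(t^{2})$.

For a general $I$, write instead
\begin{equation}
4\eta_{i}^{3}t-\ell_{i}=\left[(t-t_{i})\gamma(\eta_{i})+td_{t}(\eta_{i})-q(t_{i},\eta_{i})\right]
+tG_{t}s(\eta_{i}).
\end{equation}
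If $t_{i}>t$, the bracket is at most $-\sqrt{t_{i}}$, because $\gamma(\eta_{i})\geq0$. If $t_{i}\leq t$, it
is at most $(t-t_{i})\gamma(\eta_{i})+q(t,\eta_{i})-\sqrt{t_{i}}$. In the pair sum, replace $G$ by the
smaller kernel $G_{t}$, restore the diagonal terms $G_{t}(\eta_{i},\eta_{i})\leq C\log(2+t)$, and complete
the square. Uniformly in $I$, the result is
\begin{equation}
\log w_{I}\leq B+o(t^{2})-t^{2}\|\nu_{I}-s\|_{0}^{2}+\sum_{i\in I}\left[C\log(2+t)-2\sqrt{t_{i}}\right].
\end{equation}
The exponential of the last term, summed over all $I$, is
$\prod_{i}[1+(2+t)^{C}e^{-2\sqrt{t_{i}}}]=e^{{\cal O}(\log^{3}t)}$. So the sets with
$\|\nu_{I}-s\|_{0}>\delta$ carry a fraction at most $e^{-\delta^{2}t^{2}+o(t^{2})}$ of $Z$. The factors
$e^{-tG\nu_{I}(\kappa)}$ are at most one, so (\ref{eq-jost}) gives
\begin{equation}
t^{-1}\log\psi(0,t,i\kappa)\rightarrow4\kappa^{3}-Gs(\kappa).
\end{equation}

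By (\ref{eq-rep}), every limit point at $z=(0,1)$ satisfies $U^{\rho_{z}}-r_{z}=U^{s}$ high on the imaginary
axis. Both sides are even in ${\rm Re}\,k$ and harmonic off the segment from $0$ to $i\sqrt{A}$, so they agree
identically there. Taking Laplacians gives $\rho_{z}=s$. Thus (\ref{eq-emit}) holds almost surely, and (I) is
proved.

\section{Dense KdV Statistics in the Steady State}

\label{sec-steady}

We return to an arbitrary source that emits $s\neq0$. (If $s=0$, the first step below gives $n_{\xi}=0$.)
Take $z=(\xi,1)$, and let $W=\Lambda_{z}-\tau'g$, so that $\Delta W=2\pi(\rho_{z}-\tau's)$. For $\tau'=1$ we
have $W\leq0$, and (\ref{eq-key}) gives $\rho_{z}\leq s$. We may therefore write
\begin{equation}
\rho_{z}=\theta s,\qquad\theta=1-\xi\phi,\qquad0\leq\phi\leq1/\xi.
\end{equation}
Along our subsequence, the mean density in $0\leq x\leq\xi t$ converges to $\phi s$.

The other values of $\tau'$ determine $\phi$. A Green potential of finite energy has a square-integrable
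gradient and is quasicontinuous. It satisfies $\int\nabla U^{\nu}\cdot\nabla\zeta=2\pi\int\zeta\,d\nu$ for
quasicontinuous $\zeta\in H^{1}$ of compact support~\cite{ref-landkof}. Let $\zeta=f\max(\pm W,0)$, with
$f\geq0$ a smooth cutoff. The gradient of $\zeta$ vanishes almost everywhere outside the set $\pm W>0$. So
(\ref{eq-key}) gives
\begin{equation}
\pm2\pi\int\zeta\,(\theta-\tau')\,ds=\mp\int\nabla W\cdot\nabla\zeta=-\int\nabla|W|\cdot\nabla\zeta\geq0.
\end{equation}
Since $f$ is arbitrary, for $s$-almost every $\eta$ and all rational $\tau'\geq0$,
\begin{equation}
\left[\Lambda_{z}(i\eta)-\tau'\gamma(\eta)\right]\left[\theta(\eta)-\tau'\right]\geq0.
\end{equation}
Letting $\tau'$ approach $\theta$ from above gives $\Lambda_{z}\leq\theta\gamma$. Where $\theta>0$, we may
also approach from below, which gives equality. By (\ref{eq-rep}),
$\theta\gamma-\Lambda_{z}=\xi[\eta-\gamma\phi-G(\phi s)]$. Thus, $s$-almost everywhere,
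\begin{equation}
\label{eq-obstacle}
0\leq\phi\leq\frac{1}{\xi},\qquad\gamma\phi+G(\phi s)\leq\eta,\qquad
\mbox{with equality where }\phi<\frac{1}{\xi}.
\end{equation}
The function $\phi$ is the time a soliton spends per unit length. It saturates at $1/\xi$ for those solitons
that have not yet reached $x=\xi t$.

To see that (\ref{eq-obstacle}) determines $\phi$, we use a functional of the type introduced in
Ref.~\cite{ref-kt},
\begin{equation}
J(\phi)=\frac{1}{2}\int\gamma\phi^{2}\,ds+\frac{1}{2}\|\phi s\|^{2}-\int\eta\phi\,ds.
\end{equation}
Let $\phi_{\xi}$ solve (\ref{eq-obstacle}), and let $e_{\xi}=\eta-\gamma\phi_{\xi}-G(\phi_{\xi}s)$. For any
$0\leq\phi\leq1/\xi$, we have $e_{\xi}(\phi-\phi_{\xi})\leq0$. Expanding $J$ and using $\gamma\geq0$ gives
\begin{equation}
\label{eq-convex}
J(\phi)-J(\phi_{\xi})\geq\frac{1}{2}\|(\phi-\phi_{\xi})s\|^{2}.
\end{equation}
So the solution is unique. All subsequences therefore have the same limit $n_{\xi}=\phi_{\xi}s$, which is the
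first part of (II).

Since $Gn_{\xi}\leq b$ holds $s$-almost everywhere, and $G$ has a positive minimum on $[a,b]^{2}$, the masses
of the $n_{\xi}$ are bounded. So $J(\phi_{\xi})$ is bounded below, and it decreases as $\xi$ decreases. By
(\ref{eq-convex}), the $n_{\xi}$ are Cauchy in the energy norm as $\xi\rightarrow0$. They therefore converge
weakly to a measure $n$ on $\supp s$.

The defect $e_{\xi}$ lies between $0$ and $b$. It vanishes outside the set where $\phi_{\xi}=1/\xi$, whose
$s$-measure is at most $\xi\int dn_{\xi}\rightarrow0$. For any Lipschitz function $f$, it follows that
\begin{eqnarray}
\int fe_{\xi}\,ds & = & \int f\eta\,ds-\int4\eta^{3}f\,dn_{\xi} \nonumber\\
& & -\iint[f(\eta)-f(\mu)]\,G(\eta,\mu)\,ds(\eta)\,dn_{\xi}(\mu)\ \rightarrow\ 0.
\end{eqnarray}
The last kernel is continuous, so we may pass to the limit $n$. Since $Gs$ is bounded on $\supp s$, the
double integral may then be split in two again. This gives (\ref{eq-state}) and completes the proof of (II).

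Often no limit is needed. If the linear equation
\begin{equation}
\label{eq-linear}
\gamma\phi+G(\phi s)=\eta
\end{equation}
has a bounded solution $\phi\geq0$, then uniqueness gives $n_{\xi}=n=\phi s$ for all $\xi\leq1/\sup\phi$. This
always happens if $\gamma\geq\gamma_{0}>0$ on $\supp s$. Indeed, (\ref{eq-obstacle}) then forces
$\phi_{\xi}\leq b/\gamma_{0}$, so the constraint is inactive for small $\xi$.

The spectral count agrees with the densities carried by the field. For $k=i\kappa$ with $\kappa$ large,
$h=M+\kappa$ obeys
\begin{equation}
\label{eq-riccati}
2\kappa h=u+h^{2}+h_{x},\qquad|h|\leq A/\kappa.
\end{equation}
Differentiating gives $h_{xx}+2Mh_{x}=-u_{x}$, so $|h_{x}|\leq A/\kappa$ as well, and
$2\kappa h=u+{\cal O}(1/\kappa)$. By (\ref{eq-rep}), the mean of $h$ over $[0,\xi t]$ tends to
$Gn_{\xi}(\kappa)$. Averaging (\ref{eq-riccati}) and comparing the coefficients of $\kappa^{0}$ and
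$\kappa^{-2}$ gives
\begin{equation}
\label{eq-means}
\frac{1}{\xi t}\int_{0}^{\xi t}u\,dx\rightarrow4\int\eta\,dn_{\xi},\qquad
\frac{1}{\xi t}\int_{0}^{\xi t}\frac{u^{2}}{2}\,dx\rightarrow\int P\,dn_{\xi}.
\end{equation}

To summarize, on the scale $x\sim t$ the soliton distribution depends on the source only through $s$. The
steady state and the advancing fronts are both given by (\ref{eq-obstacle}), at every density.

\section{Maximal and Thermal Sources}

\label{sec-thermal}

We first find the largest possible emission rate. Let $s$ be admissible, with $a=\inf\supp s$ and support in
$[a,b]$. Then $Gs\leq4\eta^{3}$ holds on all of $[a,b]$. Above the support, $Gs$ is decreasing. In a gap of
the support, $Gs/\eta$ is a convex function of $\eta^{2}$, because $G(\eta,\mu)/\eta$ is a series with
positive coefficients in $\eta^{2}$ (for $\mu>\eta$) or in $\eta^{-2}$ (for $\mu<\eta$). It has the correct
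limits at the ends of the gap by monotone convergence, and so it stays below the linear function $4\eta^{2}$.

Put $m=a^{2}/b^{2}$ and $Q(\eta)=|(\eta^{2}-a^{2})(\eta^{2}-b^{2})|^{1/2}$. Consider two measures on $[a,b]$,
\begin{equation}
d\omega_{a}=\frac{b}{\pi K(m)}\frac{d\eta}{Q},\qquad ds_{a}=\frac{\Pi\,d\eta}{\pi Q},\qquad
\Pi(\eta)=12(\eta^{2}-a^{2})\left(\eta^{2}-\frac{b^{2}-a^{2}}{2}\right).
\end{equation}
Since $\partial_{\eta}G=2\mu/(\mu^{2}-\eta^{2})$, the substitution $y=\mu^{2}$ reduces the derivatives of
their potentials to Cauchy transforms of the arcsine distribution. For $0\leq\eta\leq b$, this gives
\begin{equation}
\label{eq-potentials}
G\omega_{a}=\frac{b}{K(m)}\int_{0}^{\min(\eta,a)}\frac{d\mu}{Q(\mu)},\qquad
Gs_{a}=4\eta^{3}+\int_{0}^{\min(\eta,a)}\frac{\Pi(\mu)}{Q(\mu)}\,d\mu.
\end{equation}
Thus $G\omega_{a}\leq1$, with equality on $[a,b]$.

The integral $\int_{0}^{a}\Pi/Q\,d\mu$ is positive at $a=b/\sqrt{3}$ and negative as $a\rightarrow b$. Choose
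$a_{*}$ between these values so that it vanishes, and let $s_{*}=s_{a_{*}}$. Then $s_{*}$ is a positive
measure, and $Gs_{*}=4\eta^{3}$ on its support. By (I), it is emitted by a source. On $(0,a_{*})$, the
polynomial $\Pi$ changes sign once, from positive to negative, so $Gs_{*}\geq4\eta^{3}$ on all of $[0,b]$.
Consequently,
\begin{equation}
S=\int Gs\,d\omega_{a}\leq\int4\eta^{3}\,d\omega_{a}=b^{3}\frac{1+m}{K(m)}
\leq\int Gs_{*}\,d\omega_{a}\leq\int ds_{*}.
\end{equation}
The last two inequalities hold for every $m$, and all the steps are equalities for $s=s_{*}$. This completes
the proof of (III).

Tabulated values of $K$ put the maximum near $m=0.64$. The expression $b^{3}(1+m)/K(m)$ is the frequency of
the cnoidal wave with spectral band $[a,b]$. The fastest source therefore has the spectrum of the wave with
zero group velocity, which is the one seen at $x=0$ in the Gurevich-Pitaevskii bore~\cite{ref-gp}.

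We now turn to the thermal distribution $e^{-E/T}dP$. Fix an upper cutoff $b$, and let
\begin{equation}
n_{0}(\eta)\propto\eta^{2}\exp\left(-\frac{32\eta^{5}}{5T}\right)
\end{equation}
be normalized on $(0,b]$, with mean $\langle\eta\rangle$. The support of $Nn_{0}$ reaches $\eta=0$, whereas
every steady state is supported in $\eta\geq\inf\supp s>0$. So $Nn_{0}$ is not a steady state for any $N>0$.
The obstruction (\ref{eq-gap}) does not involve $b$, so raising the cutoff does not remove it.

To find how much must be discarded, let $n$ be the restriction of $Nn_{0}\,d\eta$ to $[a,b]$, and define
\begin{equation}
({\cal K}v)(\eta)=\frac{1}{\eta}\int_{a}^{b}G(\eta,\mu)[v(\eta)-v(\mu)]\,n_{0}(\mu)\,d\mu.
\end{equation}
We have $n_{0}(\mu)\leq C\mu$ and, for $\eta<b$,
\begin{equation}
\int_{0}^{b}\mu G(\eta,\mu)\,d\mu=b\eta+\frac{1}{2}(b^{2}-\eta^{2})G(\eta,b)\leq2b\eta.
\end{equation}
So ${\cal K}$ is bounded in the supremum norm, uniformly in $a$, and $Gn\leq\eta/2$ for small $N$.

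If $n$ is the steady state of some source, (\ref{eq-state}) shows that $s=vn$. Here $v=\gamma/(\eta-Gn)$ is
bounded, continuous, and nonnegative on $[a,b]$, and it solves $v=4\eta^{2}+N{\cal K}v$. For small $N$, this
equation has a unique bounded solution, so the source spectrum is given to all orders by the convergent series
\begin{equation}
\label{eq-series}
s=vn,\qquad v=\sum_{j=0}^{\infty}N^{j}{\cal K}^{j}(4\eta^{2}).
\end{equation}
Conversely, suppose that this $v$ is positive on $[a,b]$. Then $s=vn$ has $\gamma=v(\eta-Gn)>0$ there, so it
is emitted by a Poisson source. Also, $\phi=1/v$ solves (\ref{eq-linear}), so the steady state of that source
is $n$.

The question is therefore the sign of $v$. Uniformly in $a$ and $\eta$,
\begin{equation}
\label{eq-first}
v=4\eta^{2}+\frac{4N}{\eta}\int_{a}^{b}G(\eta,\mu)(\eta^{2}-\mu^{2})\,n_{0}(\mu)\,d\mu+{\cal O}(N^{2}).
\end{equation}
The contribution of $\mu<\eta$ is positive. For $\mu>\eta$, the power series of the logarithm gives
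\begin{equation}
2\mu-\frac{2\eta^{2}}{\mu}\leq\frac{(\mu^{2}-\eta^{2})\,G(\eta,\mu)}{\eta}\leq2\mu.
\end{equation}
It follows that $v\geq4a^{2}-8N\langle\eta\rangle-CN^{2}$ on $[a,b]$, while
\begin{equation}
v(a)=4a^{2}-8N\langle\eta\rangle+{\cal O}(Na^{2}+N^{2}).
\end{equation}
So there is a constant $C$ such that, for small $N$, $n$ is a steady state when
$4a^{2}\geq8N\langle\eta\rangle+CN^{2}$ and is not one when $4a^{2}\leq8N\langle\eta\rangle-CN^{2}$. This
proves (IV). By (\ref{eq-means}), the threshold speed is twice the mean value of $u$, to leading order.

The first-order term in (\ref{eq-first}) is Zakharov's, and it is the collision integral of
Ref.~\cite{ref-altschul}. [The relative speed factor is $1-(P'/P)^{2/3}$, where that reference has the
exponent $1/3$.] Without a lower cutoff, it makes $s$ negative at small $P$. The slow solitons are pushed
back into the source by the faster ones. The fraction that must be removed is of order $a^{3}\propto N^{3/2}$,
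so it does not appear in an expansion in integer powers of $N$.

\section{Conclusions and Outlook}

\label{sec-concl}

We have classified the steady soliton streams that a bounded source can drive into the half-line. A spectrum
$s$ can be emitted exactly when $Gs\leq4\eta^{3}$ on its support. It then fixes both the steady state and the
transient, through (\ref{eq-obstacle}). These statements concern exact solutions of the KdV equation. They
hold at all densities and allow for arbitrary nonsolitonic components in the field.

Although each isolated soliton moves to the right, a one-sided source cannot supply an arbitrary
distribution. The emitted solitons always have a minimum momentum, and their rate is limited by the largest
amplitude present. A thermal state can be maintained only above a low-momentum cutoff, and for a dilute gas
we have found that cutoff.

Several questions remain. We have assumed that the field is bounded, and we have not derived this from
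conditions on the boundary data. Including the full high-momentum Boltzmann tail would require averaged
bounds in place of uniform ones. Our steady state is measured over lengths that are a small fraction of $t$,
so it does not resolve a possible boundary layer next to the source. Finally, a complete Boltzmann
distribution would need an inflow of slow solitons from the right, which suggests studying an interval with a
source at each end.

\end{document}
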